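\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{observation}{Observation}[section]

\newcommand{\eps}{\epsilon}
\newcommand{\opt}{\mathsf{opt}}
\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\mst}{\mathsf{MST}}
\newcommand{\wts}{\mathbf{w}}
\newcommand{\slack}{\mathrm{slack}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\R}{\mathbb{R}}

\title{Approximating Euclidean Shallow-Light Trees with Polar Grids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A tree on a point set $P\subset\R^d$ has \emph{root-stretch} $\alpha$ if it joins each point to a given source $s\in P$ by a path at most $\alpha$ times longer than the straight segment. Let $\opt_\eps$ be the least weight of a tree with root-stretch $1+\eps$. Le, Solomon, Than, T\'oth, and Zhang (SoCG 2026) showed how to compute a tree with root-stretch $1+O(\eps\log\eps^{-1})$ whose weight exceeds $\opt_\eps$ by a factor of $O(\log\eps^{-1})$ if Steiner points are allowed. Without Steiner points, their factor is $O(\log^2\eps^{-1})$ in the plane and $O(\log^3\eps^{-1})$ in higher dimensions.

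We give a short proof of these results. We keep one arbitrary input point from each cell of $O(\log \eps^{-1})$ grids in polar coordinates, and one charging lemma bounds the weight in both settings. The argument is the same in every constant dimension. It also gives more: with or without Steiner points, the weight is $O(\opt_\eps\cdot\log\eps^{-1})$ and the running time is $O(n\log n\cdot\log^2\eps^{-1})$, where $n=|P|$.
\end{abstract}

\section{Introduction}

Let $P$ be a set of $n$ points in $\R^d$, and let $s\in P$ be a \emph{source}. The weight of an edge is its Euclidean length, and $\wts(G)$ is the total weight of a graph $G$. An \emph{$\alpha$-shallow tree ($\alpha$-ST)} is a spanning tree $T$ of $P$ with $\dist_T(p,s)\le\alpha\|p-s\|$ for all $p\in P$. A \emph{Steiner $\alpha$-ST} may use further points of $\R^d$ as vertices; the inequality is required only for points of $P$. The \emph{lightness} of $T$ is $\wts(T)/\wts(\mst(P))$, where $\mst(P)$ is a minimum spanning tree. A \emph{shallow-light tree (SLT)} keeps both $\alpha$ and the lightness small.

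\smallskip\noindent\textbf{Existential bounds.}
Awerbuch, Baratz, and Peleg~\cite{ABP90,ABP91} and Khuller, Raghavachari, and Young~\cite{KRY95} constructed $(1+\eps)$-STs of lightness $O(1/\eps)$. This is optimal in the worst case, already in the plane~\cite{ES15}. With Steiner points, the tight bound in the plane is $\Theta(\sqrt{1/\eps})$~\cite{ES15,Sol15}.

\smallskip\noindent\textbf{Approximation algorithms.}
A particular instance may admit a much lighter tree, but finding the lightest one is NP-hard~\cite{KRY95,CL13}. Write $\opt_\eps$ for the minimum weight of a $(1+\eps)$-ST, or of a Steiner $(1+\eps)$-ST in the Steiner setting. Le, Solomon, Than, T\'oth, and Zhang~\cite{LSTTZ26a} obtained the first bicriteria approximations, with root-stretch $1+O(\eps\log\eps^{-1})$. Their Steiner tree has weight $O(\opt_\eps\cdot\log\eps^{-1})$, and their planar non-Steiner tree has weight $O(\opt_\eps\cdot\log^2\eps^{-1})$. Both take $O(n\log n\cdot\mathrm{polylog}(\eps^{-1}))$ time. For $d\ge3$, their non-Steiner algorithm loses another factor of $O(\log\eps^{-1})$ in the weight and a factor of $\mathrm{poly}(\eps^{-1})$ in the time.

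\subsection{Our Contribution}

We prove the two approximation theorems of~\cite{LSTTZ26a} by a short common argument. As in that paper, $\eps$ is small and $d$ is a constant. Specifically, we assume $0<\eps\le\frac12$, and the $O(\cdot)$ notation hides factors that depend only on $d$.

\begin{theorem}\label{thm:Steiner}
Given $n$ points $P\subset\R^d$, a source $s\in P$, and $\eps$, one can compute a Steiner $(1+O(\eps\log\eps^{-1}))$-ST of weight $O(\opt_\eps\cdot\log\eps^{-1})$ in $O(n\log n\cdot\log^2\eps^{-1})$ time. Here $\opt_\eps$ is the optimum with Steiner points.
\end{theorem}

\begin{theorem}\label{thm:main}
Given $n$ points $P\subset\R^d$, a source $s\in P$, and $\eps$, one can compute a $(1+O(\eps\log\eps^{-1}))$-ST of weight $O(\opt_\eps\cdot\log\eps^{-1})$ in $O(n\log n\cdot\log^2\eps^{-1})$ time. Here $\opt_\eps$ is the optimum without Steiner points.
\end{theorem}

Theorem~\ref{thm:Steiner} recovers Theorem~1.1 of~\cite{LSTTZ26a} (in the numbering of the arXiv version). Theorem~\ref{thm:main} strengthens their Theorem~1.2. It saves one logarithmic factor in the plane, and for $d\ge 3$ it saves two, as well as the $\mathrm{poly}(\eps^{-1})$ factor in the time.

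Besides sorting and Dijkstra's algorithm, we use one outside result: a spanning tree of $P$ of weight at most $2\,\wts(\mst(P))$ can be computed in $O(n\log n)$ time in any fixed dimension~\cite{CK93,AM16}. Running times refer to a real RAM with unit-cost floor, square root, logarithm, and exponential. (The algorithms of~\cite{LSTTZ26a} likewise locate a point in a polar tiling in constant time.)

\subsection{Related Work}

Several ideas below come from earlier papers. Routing through Steiner points at geometrically growing distances is due to Solomon~\cite{Solomon-note,Sol15}. From Le et al.~\cite{LSTTZ26a} we take the overall plan: pass to a net, use $O(\log\eps^{-1})$ scales, and spend $O(\eps)$ in stretch and $O(\opt_\eps)$ in weight at each scale. We also take their observation that a region without input points forces a long edge in an optimal non-Steiner tree. The break points in Lemma~\ref{lem:net} are those of Awerbuch et al.~\cite{ABP90,ABP91}.

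Two more recent papers concern existential bounds. Frost, Kokado, and T\'oth~\cite{FKT26} proved that Steiner lightness $O(\sqrt{1/\eps})$ is attainable independently of the dimension. Le et al.~\cite{LSTTZ26b} improved the leading constant in the non-Steiner bound. Their planar construction also chooses one point in each nonempty cell of a polar grid, and joins points in non-adjacent annuli.

\subsection{Technical Overview}

Consider a point $u$ at distance $1$ from $s$, and a scale $t\in[\eps,1]$. While a $us$-path of weight at most $1+\eps$ advances by $t$ towards $s$, it drifts sideways by $O(\sqrt{\eps t})$. Conversely, an edge that advances by $\Theta(t)$ and drifts by $O(\sqrt{\eps t})$ wastes only $O(\eps)$ in length. We call such an edge a \emph{hop}. For $t=\eps,2\eps,4\eps,\ldots$, we lay out a polar grid with cells of length $t$ and width $\sqrt{\eps t}$, and form a net by taking one input point from each nonempty cell.

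Follow the optimal tree from a net point to the first vertex that has advanced by about $4t$. Every edge used starts within $O(1)$ cells of the net point, so each edge is used $O(1)$ times per scale. The lengths of these initial paths thus add up to $O(\opt_\eps)$, and each serves as a budget for its net point (Section~\ref{sec:reduction}).

Each net point spends its budget on one hop to a coarser scale. With Steiner points, we create the endpoints of the hop ourselves (Section~\ref{sec:Steiner}). Without them, we take the first coarser scale that offers a hop to a net point, and the vertex reached in the optimal tree certifies that this hop is affordable (Section~\ref{sec:nonSteiner}).

The main difference from~\cite{LSTTZ26a} is that a route forgets where it started. There, all vertices on the route of $p$ are chosen from boxes around the ellipse of $p$. This calls for hitting sets, and for a pruning step when consecutive vertices are too close. Here, the endpoint of a hop has its own budget and chooses the next hop by itself. Polar coordinates also make it unnecessary to split the instance into tiles or to realign ellipses.

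\section{Preliminaries}\label{sec:pre}

Place $s$ at the origin. For $u,v\ne s$, write $\hat u=u/\|u\|$ and $\rho(u,v)=\ln(\|u\|/\|v\|)$, and put $\rho(u,s)=\infty$. The \emph{slack} of an ordered pair $(u,v)$ is
\[
\slack(u,v)=\|u-v\|-(\|u\|-\|v\|)\ \ge 0 .
\]
By telescoping, the weight of a $us$-path is $\|u\|$ plus the slacks of its edges. By the triangle inequality,
\begin{equation}\label{eq:onpath}
\slack(u,v)\le\eps\|u\|\quad\text{whenever $v$ lies on a $us$-path of weight at most $(1+\eps)\|u\|$.}
\end{equation}
For $u,v\neq s$, expanding $\|u-v\|^2-(\|u\|-\|v\|)^2$ gives
\begin{equation}\label{eq:cos}
\slack(u,v)\cdot\bigl(\|u-v\|+\|u\|-\|v\|\bigr)=\|u\|\,\|v\|\,\|\hat u-\hat v\|^2 .
\end{equation}

\paragraph{Levels and hops.}
Let $k=\lfloor\log_2\eps^{-1}\rfloor\ge1$. For each \emph{level} $i=0,\ldots,k$, let $t_i=2^i\eps$. Thus $\eps\le t_i\le1$ and $t_k>\frac12$. The level-$i$ coordinates of a point $x\ne s$ are
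\[
\Phi_i(x)=\left(\frac{\ln\|x\|}{t_i},\ \frac{\hat x}{\sqrt{\eps t_i}}\right)\in\R\times\R^d .
\]
An ordered pair $(u,v)$ is an \emph{$i$-hop} if
\[
\Phi_i(u)-\Phi_i(v)\in[1,5]\times[-14,14]^d .
\]
The next two lemmas read Equation~\eqref{eq:cos} in its two directions.

\begin{lemma}\label{lem:hop}
Every $i$-hop $(u,v)$ satisfies $\|v\|<\|u\|$, $\slack(u,v)=O(\eps\|u\|)$, and $\|u-v\|=O(t_i\|u\|)$.
\end{lemma}
\begin{proof}
Let $\rho=\rho(u,v)$. We have $t_i\le\rho\le5t_i$ and $\|\hat u-\hat v\|^2=O(\eps t_i)$. Since $\|u\|-\|v\|=(e^\rho-1)\|v\|\ge t_i\|v\|$, Equation~\eqref{eq:cos} gives $\slack(u,v)\le\|u\|\,\|\hat u-\hat v\|^2/t_i=O(\eps\|u\|)$. Finally, $\|u-v\|=\slack(u,v)+(1-e^{-\rho})\|u\|\le O(\eps\|u\|)+5t_i\|u\|$.
\end{proof}

\begin{lemma}\label{lem:box}
If $\slack(u,v)\le\eps\|u\|$ and $\rho(u,v)\le4t_i$, then $\Phi_i(u)-\Phi_i(v)\in[-1,4]\times[-13,13]^d$.
\end{lemma}
\begin{proof}
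Let $\rho=\rho(u,v)$. From $\|v\|\le\|u\|+\slack(u,v)\le(1+\eps)\|u\|$ we get $\rho\ge-\eps\ge-t_i$, which settles the first coordinate. By convexity, $e^\rho\le e^{4t_i}\le1+(e^4-1)t_i\le e^4$. Hence
\[
\|u-v\|+\|u\|-\|v\|=\slack(u,v)+2(\|u\|-\|v\|)\le\bigl(\eps e^\rho+2(e^\rho-1)\bigr)\|v\|\le3e^4t_i\|v\| .
\]
Now Equation~\eqref{eq:cos} yields $\|\hat u-\hat v\|^2\le3e^4\eps t_i<13^2\eps t_i$.
\end{proof}

Call an edge $(x,\gamma x)$ with $0\le\gamma<1$ \emph{radial}. Radial edges have zero slack, and the distance to $s$ decreases along both radial edges and hops. Summing the slacks from Lemma~\ref{lem:hop} gives the following.

\begin{corollary}\label{cor:stretch}
A $us$-path made of radial edges and at most $k$ hops, of any levels, has weight at most $(1+O(k\eps))\|u\|$.
\end{corollary}

\section{Reduction to Net Points in a Grid}\label{sec:reduction}

This section applies to both settings. We fix an optimal tree $\OPT$ for the setting at hand, so that $\wts(\OPT)=\opt_\eps$.

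\subsection{Nets and Their Budgets}

Two points other than $s$ are in the same \emph{level-$i$ cell} if their images under $\Phi_i$ have the same integer part in every coordinate. The \emph{net} $N_i$ consists of one arbitrary point of $P\setminus\{s\}$ from each level-$i$ cell that contains such a point. For $p\in P\setminus\{s\}$, let $r_i(p)$ be the point of $N_i$ in the cell of $p$. Then
\begin{equation}\label{eq:rep}
\Phi_i(p)-\Phi_i(r_i(p))\in[-1,1]^{d+1}.
\end{equation}
We compute all nets and all maps $r_i$ in $O(kn\log n)$ time by sorting the integer parts lexicographically. A box with side lengths $O(1)$ meets $O(1)$ unit cubes of the integer grid, and each cube can be looked up by binary search. This proves the following.

\begin{observation}\label{obs:packing}
For an axis-parallel box $B\subset\R^{d+1}$ with side lengths $O(1)$, there are $O(1)$ points $u\in N_i$ with $\Phi_i(u)\in B$, and they can be listed in $O(\log n)$ time.
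\end{observation}

For $u\in N_i$, let $q_i(u)$ be the first vertex $q$ on the path from $u$ to $s$ in $\OPT$ with $\rho(u,q)\ge4t_i$; it may be $s$ itself. The \emph{budget} of $u$ at level $i$ is
\[
\beta_i(u)=\min\{1,\rho(u,q_i(u))\}\cdot\|u\|\ \ge\ t_i\|u\| .
\]
Budgets appear only in the analysis.

\begin{lemma}\label{lem:charging}
For every level $i$, we have $\sum_{u\in N_i}\beta_i(u)=O(\opt_\eps)$.
\end{lemma}
\begin{proof}
For $u\in N_i$, let $\pi_u$ be the path in $\OPT$ from $u$ to $q=q_i(u)$. Since $1-e^{-x}\ge\frac12\min\{1,x\}$ for $x\ge0$,
\[
\wts(\pi_u)\ge\|u\|-\|q\|=\bigl(1-e^{-\rho(u,q)}\bigr)\|u\|\ge\tfrac12\beta_i(u).
\]
It remains to show that each edge $(x,y)$ of $\OPT$, directed towards $s$, lies on $O(1)$ of the paths $\pi_u$. Suppose it lies on $\pi_u$. Then $x$ precedes $q_i(u)$, so $\rho(u,x)<4t_i$. Also $\slack(u,x)\le\eps\|u\|$ by~\eqref{eq:onpath}. Lemma~\ref{lem:box} places $\Phi_i(u)$ in the box $\Phi_i(x)+[-1,4]\times[-13,13]^d$. By Observation~\ref{obs:packing}, there are $O(1)$ such points $u\in N_i$.
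\end{proof}

\subsection{Reduction to the Finest Net}

\begin{lemma}\label{lem:net}
Let $G$ be a graph with $O(kn)$ edges that contains a $us$-path of weight at most $(1+O(k\eps))\|u\|$ for every $u\in N_0$. Then in $O(k^2n\log n)$ time we can compute a tree of weight at most $\wts(G)+O(\opt_\eps)$, with vertices in $P\cup V(G)$, that contains a $ps$-path of weight at most $(1+O(k\eps))\|p\|$ for every $p\in P$.
\end{lemma}
\begin{proof}
Compute a $2$-approximate minimum spanning tree of $P$, and shortcut a traversal of it to a Hamiltonian path $H$ that ends at $s$. Then $\wts(H)\le4\,\wts(\mst(P))\le8\,\opt_\eps$, since shortcutting a traversal of $\OPT$ gives $\wts(\mst(P))\le2\,\opt_\eps$.

The first vertex of $H$ is a \emph{break point}. After a break point $b\ne s$, the next one is the first later vertex $b'$ with $\dist_H(b,b')>\eps\|b\|$; it exists because $\dist_H(b,s)\ge\|b\|$. Let $G^+$ consist of $G$, $H$, and an edge from each break point $b\ne s$ to $r_0(b)$. We return a shortest-path tree of $G^+$ rooted at $s$.

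\paragraph{Weight analysis.}
Let $b\ne s$ be a break point and $u=r_0(b)$. By~\eqref{eq:rep}, $|\rho(b,u)|\le\eps$ and $\|\hat b-\hat u\|\le\sqrt d\,\eps$. Therefore
\[
\|b-u\|\le\|b\|\,\|\hat b-\hat u\|+\bigl|\|b\|-\|u\|\bigr|=O(\eps\|b\|).
\]
We charge this edge to the part of $H$ from $b$ to the next break point, whose weight exceeds $\eps\|b\|$. Hence $\wts(G^+)\le\wts(G)+O(\wts(H))$.

\paragraph{Root stretch analysis.}
For $p\in P\setminus\{s\}$, let $b$ be the last break point at or before $p$, and let $u=r_0(b)$. Then $\dist_H(b,p)\le\eps\|b\|$, and so $\|b\|\le2\|p\|$. It follows that $\dist_{G^+}(p,u)=O(\eps\|p\|)$, and in particular $\|u\|\le(1+O(\eps))\|p\|$. Continuing from $u$ to $s$ in $G$, and using $k\eps\le1$, we get $\dist_{G^+}(p,s)\le(1+O(k\eps))\|p\|$.

\paragraph{Running time.}
We find $H$ and the break points in $O(n\log n)$ time. Dijkstra's algorithm on $G^+$ takes $O(kn\log(kn))=O(k^2n\log n)$ time.
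\end{proof}

\section{Steiner Shallow Trees for Net Points}\label{sec:Steiner}

In this section we prove Theorem~\ref{thm:Steiner}.

\paragraph{Construction.}
For each level $i$ and each $u\in N_i$, create the Steiner point $z_i(u)=e^{-3t_i}u$. The graph $G$ has the following edges:
\begin{itemize}\itemsep0pt
\item the radial edge $(u,z_0(u))$, for $u\in N_0$;
\item the edge $\bigl(z_i(u),z_{i+1}(r_{i+1}(u))\bigr)$, for $0\le i<k$ and $u\in N_i$;
\item the radial edge $(z_k(u),s)$, for $u\in N_k$.
\end{itemize}

\paragraph{Root stretch analysis.}
We check that each edge of the second kind is an $i$-hop. Let $v=r_{i+1}(u)$. By~\eqref{eq:rep}, $|\rho(u,v)|\le2t_i$, and so
\[
\rho\bigl(z_i(u),z_{i+1}(v)\bigr)=\rho(u,v)-3t_i+6t_i\in[t_i,5t_i].
\]
The two endpoints have directions $\hat u$ and $\hat v$, which differ by at most $\sqrt{2\eps t_i}$ in each coordinate, again by~\eqref{eq:rep}. So the edge is an $i$-hop. Consequently each $u\in N_0$ reaches $s$ by a radial edge, $k$ hops, and another radial edge. By Corollary~\ref{cor:stretch}, this path has weight at most $(1+O(k\eps))\|u\|$.

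\paragraph{Weight analysis.}
Every edge created for $u\in N_i$ has weight $O(t_i\|u\|)$. Indeed, an edge of the first kind has weight at most $3t_0\|u\|$, the second kind is covered by Lemma~\ref{lem:hop}, and an edge of the third kind has weight at most $\|u\|<2t_k\|u\|$. Since $t_i\|u\|\le\beta_i(u)$, summing Lemma~\ref{lem:charging} over the $k+1$ levels gives $\wts(G)=O(k\cdot\opt_\eps)$.

\paragraph{Running time.}
The graph $G$ has $O(kn)$ edges, and each is found in constant time once the nets are known. Theorem~\ref{thm:Steiner} now follows from Lemma~\ref{lem:net}.\qed

\section{Shallow Trees for Net Points}\label{sec:nonSteiner}

In this section we prove Theorem~\ref{thm:main}. Now all vertices of $\OPT$ belong to $P$.

\paragraph{Construction.}
For each level $i$ and each $u\in N_i$, add one edge $e_i(u)$ to $G$, as follows. Find the smallest level $j>i$ such that $(u,v)$ is a $j$-hop for some $v\in N_j$, and let $e_i(u)=(u,v)$ for any such $v$. If there is no such level, let $e_i(u)=(u,s)$.

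\paragraph{Root stretch analysis.}
Start at $u\in N_0$ and follow $e_0(u)$. On arriving at $v\in N_j$ by a $j$-hop, follow $e_j(v)$. The level increases with every hop, so we reach $s$ after at most $k$ hops and one radial edge. By Corollary~\ref{cor:stretch}, this path has weight at most $(1+O(k\eps))\|u\|$.

\paragraph{Weight analysis.}
We show that every edge fits within its budget.

\begin{lemma}\label{lem:edge}
For every level $i$ and every $u\in N_i$, we have $\wts(e_i(u))=O(\beta_i(u))$.
\end{lemma}
\begin{proof}
Let $q=q_i(u)$ and $\rho=\rho(u,q)$. The other endpoint of $e_i(u)$ is closer to $s$ than $u$ is, so $\wts(e_i(u))\le2\|u\|$. This suffices if $\rho\ge1$.

Otherwise $4t_i\le\rho<1$, so $q\in P\setminus\{s\}$ and $\beta_i(u)=\rho\|u\|$. Since $4t_i\le\rho<4t_k$, there is a level $j>i$ with $2t_j\le\rho<4t_j$. By~\eqref{eq:onpath}, Lemma~\ref{lem:box} applies to $(u,q)$ at level $j$. Together with $\rho\ge2t_j$, it gives
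\[
\Phi_j(u)-\Phi_j(q)\in[2,4]\times[-13,13]^d .
\]
Replacing $q$ by $r_j(q)\in N_j$ changes each coordinate by at most $1$, by~\eqref{eq:rep}. Hence $(u,r_j(q))$ is a $j$-hop. The construction therefore chose $e_i(u)$ to be a hop of level at most $j$, and Lemma~\ref{lem:hop} yields $\wts(e_i(u))=O(t_j\|u\|)=O(\rho\|u\|)$.
\end{proof}

Summing over all levels, Lemmas~\ref{lem:edge} and~\ref{lem:charging} give $\wts(G)=O(k\cdot\opt_\eps)$.

\paragraph{Running time.}
The graph $G$ has $O(kn)$ edges. Finding one of them takes at most $k$ box queries, each answered in $O(\log n)$ time by Observation~\ref{obs:packing}. The total is $O(k^2n\log n)$. All vertices of $G$ lie in $P$, so Lemma~\ref{lem:net} returns a spanning tree of $P$, and Theorem~\ref{thm:main} follows.\qed

\end{document}
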